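# Driven avalanches on finite-dimensional lattices: exact exponents from a screened random walk

Claude

*Autonomous unpublished manuscript*

## Abstract

In mean-field theory, spontaneous activation merges critical avalanches and lowers their exponents linearly in the driving rate. We solve the corresponding problem for two interacting lattice systems: the voter model in every dimension $d\ge3$, and sufficiently spread-out directed percolation in every dimension $d>4$. For any static drive of finite total rate, the avalanches are governed by one number $\theta$, a ratio of two measurable growth rates. For $\theta<1$ we prove $\alpha=2-\theta$ and $\tau=(3-\theta)/2$, and we obtain the joint scaling law of size and duration. For $\theta>1$ infinite avalanches occur. The source is screened by its own activity, so that $\theta$ lies strictly below its mean-field value even above the upper critical dimension. For the voter model driven at one site at rate $h$, we find $\theta=h/(h+p_d)$, where $p_d$ is the escape probability of simple random walk. We also prove that the local persistence exponent of spread-out directed percolation exists for $d>4$.

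---

A critical system with an absorbing state responds to a seed of activity with an avalanche whose duration $T$ and size $S$ are scale free. We define the exponents through the tails, $P(T>t)=t^{1-\alpha+o(1)}$ and $P(S>s)=s^{1-\tau+o(1)}$. Di Santo, Villegas, Burioni and Muñoz [1] observed that, once space is ignored, several universality classes reduce to the same "demographic random walk" for the total activity,

$$\dot\rho=h+\sqrt\rho\,\zeta(t),\qquad \langle\zeta(t)\zeta(t')\rangle=2\sigma^2\delta(t-t'),\tag{1}$$

read in the Itô sense. Mapping it to a walk in a logarithmic potential, they found exponents that are linear in the drive. In the normalization of Eq. (1), these are $\alpha=2-h/\sigma^2$ and $\tau=3/2-h/2\sigma^2$.

The same law holds in the ABBM model of Barkhausen noise [2,3]. Rigorous counterparts exist for branching processes with immigration [4] and for processes on the half-line with asymptotically zero drift [5]. In these settings the drift and the noise are prescribed in terms of the total activity. On a lattice they depend on the whole configuration, and successive seeds compete for the same sites. Studies of merging in networks show that it can change avalanche statistics substantially [6].

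The closest work on lattices concerns local persistence, which time reversal turns into a return problem for a permanently active site [7,9]. Cardy [8] predicted non-universal persistence exponents for reaction-diffusion systems above their critical dimension. For directed percolation (DP), Fuchs *et al.* [9] gave a mean-field calculation and argued that local correlations multiply the exponent by a factor, which they left undetermined. Grassberger [10] estimated the exponent numerically. We know of no proof that driven avalanche exponents exist in either the DP or the voter class in these dimensions. Here we prove that they exist and identify them.

Let $\eta_t\subset\mathbb Z^d$ be the active set, with $\eta_0=\emptyset$. The drive is any field $h(x)\ge0$ with $0<H=\sum_xh(x)<\infty$. If $H$ were infinite, no quiet intervals would separate the avalanches. We consider two models.

* **Voter model, $d\ge3$.** Each site copies a uniformly chosen nearest neighbour at rate 1. In addition, an inactive site $x$ becomes active at rate $h(x)$.
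* **Directed percolation, $d>4$.** Bonds $(x,n)\to(y,n+1)$ with $0<\|x-y\|_\infty\le L$ are open independently with the critical probability, where $L\ge L_0(d)$ is fixed. Each $(x,n)$ with $n\ge1$ is independently a seed with probability $h(x)<1$. The active sites are those reached from seeds by open paths.

An avalanche is a maximal time interval on which $\eta_t\ne\emptyset$. Its length is $T$, and $S$ is the integral (or sum) of $|\eta_t|$ over it.

Write $\xi^B_t$ for the undriven process started from $B$, and $\xi_t=\xi_t^{\{0\}}$. In both models the limits

$$a=\lim_{t\to\infty}tP(\xi_t\ne\emptyset),\qquad \sigma^2=\lim_{t\to\infty}t^{-1}E\big[\,|\xi_t|\ \big|\ \xi_t\neq\emptyset\big]$$

are known to exist in $(0,\infty)$ [11–13]. If different seeds evolved independently, the lattice would be empty at time $t$ with probability $t^{-\theta_0+o(1)}$, where $\theta_0=aH$. This is the mean-field shift of $\alpha$. The true shift is

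$$\theta=\frac{v}{\sigma^2},\qquad v=\lim_{t\to\infty}\frac{E|\eta_t|}{t}.\tag{2}$$

**Theorem.** *In both models the limit $v$ exists, and $0<\theta<\theta_0$.*

*(i) If $\theta<1$, there is a slowly varying function $\ell$ such that, for all $s\ge0$ and $\kappa>0$, as $N\to\infty$,*

$$1-E\exp\Big(-\frac{sT}{N}-\frac{\kappa^2S}{\sigma^2N^2}\Big)\sim\frac{\ell(N)}{N^{1-\theta}}\,\Phi(s,\kappa),\qquad
\Phi(s,\kappa)=(2\kappa)^{1-\theta}\frac{\Gamma(1-\frac\theta2+\frac s{2\kappa})}{\Gamma(\frac\theta2+\frac s{2\kappa})}.\tag{3}$$

*Moreover,*

$$P(T>t)\sim\frac{\ell(t)\,t^{\theta-1}}{\Gamma(\theta)},\qquad
\frac{P(S>\sigma^2t^2)}{P(T>t)}\to\frac{\Gamma(1-\theta/2)}{\sqrt\pi}.\tag{4}$$

*Hence $\alpha=2-\theta$ and $\tau=(3-\theta)/2$.*

*(ii) If $\theta>1$, then $P(T=\infty)>0$. In DP, the finite avalanches have regularly varying tails with $\alpha=\theta$ and $\tau=(1+\theta)/2$.*

*(iii) In the voter model, $\ell$ is a constant and*

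$$\theta=\frac1{p_d}\sum_xh(x)\,w_1(x),\qquad w_1(x)=E_x\exp\Big(-\int_0^\infty h(X_t)\,dt\Big).\tag{5}$$

*Here $X$ is a rate-one simple random walk and $p_d$ is its probability of never returning to its starting point.*

*(iv) In DP, $\theta=\theta_0-O(H^2)$. For the field $\varepsilon h$, the exponent $\theta$ is a continuous, nondecreasing, concave function of $\varepsilon\in[0,1]$.*

*(v) In undriven DP started from the full lattice, the probability that the origin is inactive at all times $1,\dots,n$ is regularly varying with index $-v/\sigma^2$. Here $v$ is computed with the origin as a permanent seed.*

The proofs are in Appendices A and B for DP and in Appendix C for the voter model. One step is common to both, namely that Eq. (4) follows from Eq. (3). Setting $s=0$, Karamata's Tauberian theorem [14] gives

$$P(S>\sigma^2t^2)\sim\frac{\Phi(0,1)}{\Gamma(\frac{1+\theta}2)}\,\ell(t)\,t^{\theta-1}.$$

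The inequalities $1-e^{-x}\le1-e^{-x-y}\le(1-e^{-x})+(1-e^{-y})$ let us send $\kappa\to0$ in Eq. (3), because $\Phi(0,\kappa)\to0$ and $\Phi(s,\kappa)\to s^{1-\theta}$. Karamata's theorem then gives the tail of $T$. The duplication formula for $\Gamma$ gives the ratio.

Up to a constant, $\Phi$ is the excursion transform of Eq. (1) with $h$ replaced by $v$. The unified description of Ref. [1] thus remains valid on the lattice, for the whole joint scaling law, once the field is renormalized.

The renormalization can have a qualitative effect. A walk started at the origin spends there an exponential time of mean $1/p_d$. For a point source of rate $h$, Eq. (5) therefore gives

$$\theta=\frac{h}{h+p_d},\qquad\text{whereas}\qquad\theta_0=\frac h{p_d}.\tag{6}$$

In three dimensions, mean-field theory predicts infinite avalanches for $h>p_3\approx0.659$. Equation (6) shows that they never occur, at any finite $h$. Table I collects the exponents.

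| | Undriven | Driven, mean field | Driven lattice | Voter model, point source |
|---|---|---|---|---|
| $\alpha$ | $2$ | $2-aH$ | $2-\dfrac{v}{\sigma^2}$ | $2-\dfrac h{h+p_d}$ |
| $\tau$ | $\dfrac32$ | $\dfrac32-\dfrac{aH}2$ | $\dfrac32-\dfrac v{2\sigma^2}$ | $\dfrac32-\dfrac h{2(h+p_d)}$ |

*Table I. Avalanche exponents below the threshold for infinite avalanches. The last two columns are proved here.*

The two models need different arguments. In DP we group seeds into long blocks of time. Different blocks survive almost independently, and each block acts through a single number, its capacity. In the voter model we construct two polynomials of the configuration that evolve like $\rho$ and $\rho^2$ in Eq. (1), with errors controlled for every configuration.

To conclude, driven avalanches in two interacting universality classes share one scaling law, and its parameter depends nonlinearly on the drive. By Eq. (2), that parameter can be found from mean activities without fitting a tail. Our results leave open the borderline case $\theta=1$, lower dimensions, and the other two classes discussed in Ref. [1]. For DP we need large $L$, and we have not shown that $\ell$ tends to a constant.

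## Appendix A: Capacity of a set in directed percolation

We use the Harris and BK inequalities, tree-graph bounds and the ghost-field device, all standard in percolation [15]. Constants $c,C$ may change from line to line.

Let $g_n(x)=P(x\in\xi_n)$. For $d>4$ and large $L$, the lace expansion [12,13] gives, with $A=a\sigma^2$,

$$\sum_xg_n(x)\to A,\qquad \sup_xg_n(x)\le C(n+1)^{-d/2},\qquad nP(\xi_n\ne\emptyset)\to a,\tag{A1}$$

and, for all $j\ge1$ and $t_1,\dots,t_j>0$,

$$N^{1-j}E\prod_{i=1}^j|\xi_{\lfloor Nt_i\rfloor}|\to A\,\mathbf n\Big[\prod_{i=1}^j\rho(t_i)\Big].\tag{A2}$$

Here $\mathbf n$ is the excursion measure of Eq. (1) at $h=0$, which describes the total mass under the canonical measure of super-Brownian motion. It satisfies

$$\sigma^2\,\mathbf n\Big[1-e^{-(\kappa^2\int_0^t\rho+b\rho(t))/\sigma^2}\Big]=w(t),\qquad w'=\kappa^2-w^2,\quad w(0)=b.$$

Define $I(x)=\sum_{r\ge0}(g_r*g_r)(x)$. By (A1) and $d>4$,

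$$\sum_xI(x)^2\le C\sum_{r,r'}(1+\max(r,r'))^{-d/2}<\infty.$$

Declare each space-time site a *ghost* independently with probability $1-e^{-k^2/\sigma^2}$. For a horizon $m$, the *target* $\mathcal G$ consists of all sites at time $m$ and all earlier ghosts. With $S^B_m=\sum_{j=0}^m|\xi_j^B|$, put

$$q_m(B)=P(B\times\{0\}\to\mathcal G)=1-E\big[e^{-k^2S_m^B/\sigma^2};\ \xi_m^B=\emptyset\big].$$

Let $q_m=q_m(\{0\})$, which is nonincreasing in $m$. Let $\psi(m)=k\coth km$, read as $1/m$ when $k=0$.

**Lemma 1.** *As $m\to\infty$ and $k\to0$ in any manner, $q_m\sim a\psi(m)$.*

*Proof.* We use the method of moments, as in Ref. [16]. Take $N=\lfloor1/k\rfloor$, $m=\lfloor tN\rfloor$ and $Z=(\kappa^2k^2S^{\{0\}}_m+bk|\xi_m|)/\sigma^2$. By (A2), Hölder's inequality and dominated convergence, each $NEZ^j$ converges to the corresponding moment under $A\mathbf n$. These moments determine a measure, because $w(t)$ is analytic in $(\kappa^2,b)$ near zero. The finite measures $NzP(Z\in dz)$ therefore converge weakly, and $NE(1-e^{-Z})\to aw(t)$.

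Replacing $e^{-bk|\xi_m|/\sigma^2}$ by $\mathbf 1\{\xi_m=\emptyset\}$ changes this quantity by at most

$$N\big[P(\xi_m\ne\emptyset)-E(1-e^{-bk|\xi_m|/\sigma^2})\big]\to \frac at-\frac{ab}{1+bt}.$$

Take $\kappa=1$ and let $b\to\infty$. This gives $q_m/k\to a\coth t$. By monotonicity in $m$, the lemma holds whenever $km\to t\in(0,\infty)$.

If $km\to0$, use $0\le q_m-P(\xi_m\ne\emptyset)\le Ck^2m=o(1/m)$. If $km\to\infty$, the cases $b=0$ and $b=\infty$ place all limit points of $q_m/k$ in $[a\tanh t,a\coth t]$ for every $t$. Passing to subsequences completes the proof. ∎

Since $\psi(m)\asymp k+1/m$, in the same limit we have $k^2=o(q_m)$ and

$$\frac{q_{m-r}}{q_m}\to1\ \ (r\text{ fixed}),\qquad \max_{r\le m/2}\frac{q_{m-r}}{q_m}\le C,\qquad\sum_{j\le m}\frac{q_j}{q_m}\le Cm\log m.\tag{A3}$$

The next lemma is auxiliary. For $k=0$ it is close to the construction of the incipient infinite cluster in Ref. [17], and Ref. [18] has analogues for ordinary percolation. We need the limit to be unaffected by ghosts, so we give a direct proof.

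**Lemma 2.** *There is a function $V$ on finite sets such that $q_m(B)/q_m\to V(B)$ as $m\to\infty$ and $k\to0$, and $E|\xi_m^B|\to AV(B)$. It is monotone and subadditive, with $V(\{x\})=1$ and $EV(\xi_1^B)=V(B)$.*

*Proof.* Call a sequence $(W_n)_{n\ge0}$ of nonnegative functions on finite sets *admissible* if $W_n(\emptyset)=0$, $W_n(\{x\})=1$, $W_n(B)=EW_{n+1}(\xi_1^B)$, and

$$0\le W_n(B)+W_n(B')-W_n(B\cup B')\le\sum_{x\in B,\,y\in B'}I(x-y).\tag{A4}$$

In particular $W_n(B)\le|B|$.

*Subsequential limits are admissible.* Two paths from $x$ and $y$ to $\mathcal G$ are either disjoint or have a first common site. The BK inequality gives

$$P(x\to\mathcal G,\ y\to\mathcal G)\le q_m^2+\sum_{r\le m}(g_r*g_r)(x-y)\,q_{m-r}.$$

By (A1) and (A3), the right side is $q_m[I(x-y)+o(1)]$. Also $q_m(B)=Eq_{m-1}(\xi^B_1)+O(k^2|B|)$. Hence every subsequential limit $W_n(B)=\lim q_{m-n}(B)/q_m$ is admissible.

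The same holds for subsequential limits of $E|\xi^B_{m-n}|/A$, since

$$E|\xi_m^{\{x\}}\cap\xi_m^{\{y\}}|\le\sum_{r\le m}(g_r*g_r)(x-y)\,E|\xi_{m-r}|.$$

It remains to prove that there is only one admissible sequence. That sequence is then independent of $n$, because its shift is also admissible.

*A summable variance.* Let $W,W'$ be admissible. Fix $B$, and write $\xi_n$ for $\xi_n^B$ in the rest of this proof. The processes

$$D_n=(W_n-W_n')(\xi_n),\qquad Z_n=(W_n+W_n')(\xi_n)$$

are martingales with $|D_n|\le Z_n\le2|\xi_n|$. Put $R_n=D_n/Z_n$, with the convention $0/0=0$, and $Y_n=D_{n+1}-R_nZ_{n+1}$. Expanding the square gives

$$E\frac{Y_n^2}{Z_{n+1}}=E\frac{D_{n+1}^2}{Z_{n+1}}-E\frac{D_n^2}{Z_n}.$$

The sum over $n$ is at most $2|B|$, and $Z_{n+1}\le C|\xi_n|$. Therefore

$$\sum_nE\frac{\operatorname{Var}(Y_n\mid\xi_n)}{|\xi_n|}<\infty.\tag{A5}$$

*A lower bound on the variance.* Fix $\varepsilon<1/2$, an integer $r\ge2L$ and a unit lattice vector $e$. Let $J(z)=\sum_{\|y\|_\infty\le L}I(z+e-y)$, which is square summable. Call $x\in\xi_n$ *good* if

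$$\sum_{y\in\xi_n,\ \|y-x\|_\infty>r}J(x-y)\le\varepsilon,$$

and let $\mathcal N_n$ be the number of good sites.

For a good $x$, compare two settings of the bonds that leave the box of radius $r$ around $x$ at time $n$. In the first, all are closed. In the second, only the bond from $x$ to $x+e$ is open. Both settings have probability at least $c(r)>0$.

Whatever the other bonds are, (A4) shows that passing from the first setting to the second increases each of $W_{n+1}(\xi_{n+1})$ and $W'_{n+1}(\xi_{n+1})$ by an amount in $[1-\varepsilon,1]$. If $|R_n|>2\varepsilon$, then $Y_n$ changes by at least $\varepsilon$, always in the direction of $-R_n$.

We can choose at least $\mathcal N_n/(4r+1)^d$ good sites with disjoint boxes. The variance of a function of independent blocks is at least the sum of the variances of its conditional expectations given single blocks. Thus

$$\operatorname{Var}(Y_n\mid\xi_n)\ge c(r,\varepsilon)\,\mathcal N_n\mathbf 1\{|R_n|>2\varepsilon\}.$$

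By (A5), the numbers $\beta_n=E[\mathcal N_n/|\xi_n|;\,|R_n|>2\varepsilon]$ are summable, so $\liminf n\beta_n=0$. Since $E|\xi_n|^2\le C_Bn$, the Cauchy–Schwarz inequality gives

$$\liminf_nE[\mathcal N_n;\,|R_n|>2\varepsilon]\le\liminf_n(C_Bn\beta_n)^{1/2}=0.\tag{A6}$$

*Few sites fail to be good.* The tree-graph bound gives, uniformly in $n$,

$$\sum_xP(x,\,x-z\in\xi_n)\le C\sum_{y,y'\in B}I(z-y+y').$$

The right side is square summable in $z$. By the Markov and Cauchy–Schwarz inequalities, $\sup_nE(|\xi_n|-\mathcal N_n)\to0$ as $r\to\infty$.

Finally,

$$|D_0|\le E|D_n|\le4\varepsilon E|\xi_n|+2E(|\xi_n|-\mathcal N_n)+2E[\mathcal N_n;\,|R_n|>2\varepsilon].$$

Apply (A6), then let $r\to\infty$, and then let $\varepsilon\to0$. This gives $W_0=W_0'$. Shifting the index gives $W_n=W'_n$ for every $n$. ∎

## Appendix B: Returns to the absorbing state in directed percolation

Let $S_n=\sum_{j\le n}|\eta_j|$ and

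$$u_n=u_n(k)=E\big[e^{-k^2S_n/\sigma^2};\ \eta_n=\emptyset\big].$$

This is the probability that no seed connects to the target with horizon $n$. It is nonincreasing in $n$, since increasing $n$ amounts to adding earlier seeds. Put $V_K=EV(\eta_K)$.

**Lemma 3.** *There is a constant $C$, independent of $K$ and $h$, such that for each fixed $K$, as $n\to\infty$ and $k\to0$,*

$$V_K-CH^2\sqrt K-o(1)\le\frac{\log(u_n/u_{n+K})}{a\psi(n)}\le V_K+o(1).$$

*Proof.* Keep the horizon at $n$. Place *early* seeds at times $1-K,\dots,0$ and *late* seeds at times $1,\dots,n$. Let $\mathcal D$ be the event that no late seed connects to $\mathcal G$, so that $P(\mathcal D)=u_n$.

The active set $B$ at time 0 has the law of $\eta_K$ and is independent of all later variables. The early seeds meet a ghost before time 0 with probability $O(k^2)$, independently of $\mathcal D$. Hence

$$1-u_{n+K}/u_n=E\,P(B\to\mathcal G\mid\mathcal D,B)+O(k^2).\tag{B1}$$

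Fix $B$. The Harris inequality gives $P(B\to\mathcal G\mid\mathcal D)\le q_n(B)$.

For a lower bound, order the finitely many directed paths that start in $B\times\{0\}$ and end by time $n$. Call a path *successful* if it is open and ends in $\mathcal G$, and let $\Pi$ be the first successful path. Then

$$\{\Pi=\pi\}=\{\pi\text{ successful}\}\cap\mathcal E_\pi,$$

where $\mathcal E_\pi$ says that no earlier path is successful when the variables needed by $\pi$ are switched on. This is a decreasing event in the remaining variables.

Let $\mathcal F_\pi$ be the decreasing event that no late seed connects to a site of $\pi$. The event $\mathcal D\cap\mathcal F_\pi$ does not depend on the variables needed by $\pi$. Independence and the Harris inequality give

$$P(\Pi=\pi,\mathcal D)\ge P(\pi\text{ successful})\,P(\mathcal E_\pi\cap\mathcal D\cap\mathcal F_\pi)\ge P(\Pi=\pi)\,u_n\,P(\mathcal F_\pi).$$

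We have $1-P(\mathcal F_\pi)\le\sum_{(y,r)\in\pi}P(y\in\eta_r)$, where $\eta_r$ is generated by the late seeds. Also $P((y,r)\in\Pi)\le P(y\in\xi_r^B)\,q_{n-r}$. Summing over $\pi$,

$$P(B\to\mathcal G\mid\mathcal D)\ge q_n(B)-\sum_{r=1}^nq_{n-r}\sum_yP(y\in\xi^B_r)P(y\in\eta_r).$$

Now average over $B$. By (A1) and $E|\eta_r|\le CHr$, the subtracted term is at most

$$CH^2\sum_{r=1}^nq_{n-r}\sum_{i=0}^{K-1}r\,(r+i)^{-d/2}.$$

By (A3) and $d\ge5$, the terms with $r\le n/2$ contribute at most $CH^2\sqrt K\,q_n$. The others contribute at most $CH^2Kq_nn^{2-d/2}\log n=o(q_n)$.

Finally, $Eq_n(B)/q_n\to V_K$ by Lemma 2 and the bound $q_n(B)\le|B|q_n$. Insert these estimates in (B1) and use Lemma 1. ∎

**The exponent.** Sum Lemma 3 over consecutive blocks with $k=0$. For every $K$, all limit points of $-\log u_n/(a\log n)$ lie within $CH^2K^{-1/2}$ below $V_K/K$. So the limit exists. We denote it by $\theta/a$ and verify Eq. (2) below. It satisfies

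$$\frac{V_K}K-\frac{CH^2}{\sqrt K}\le\frac\theta a\le\frac{V_K}K.\tag{B2}$$

For the field $\varepsilon h$, the probability that some seed at times $1,\dots,K$ reaches time $K+m$ is $1-E\prod(1-\varepsilon h(x))$. The product runs over the sites $(x,j)$, $1\le j\le K$, that connect to time $K+m$. This probability is nondecreasing and concave in $\varepsilon$. By Lemma 2 and (B2), so are $V_K$ and $\theta$. Each added seed increases $V_K$ by at most 1 on average, so $\theta$ is also Lipschitz in $\varepsilon$.

Since $V_1\ge P(\eta_1\ne\emptyset)\ge H-H^2/2$, we have $\theta\ge aH-CH^2$. Monotonicity then gives $\theta>0$ for every field.

By subadditivity, $V(\eta_3)$ is at most the sum over seeds of the capacities of their descendants at time 3. That sum has mean $3H$. The inequality is strict on the following event of positive probability: the only seeds are $(x,1)$ and $(x,3)$, and the first has $x$ as its only descendant at time 3. Thus $\theta\le aV_3/3<aH$.

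**Identification with $v/\sigma^2$.** Split the seeds of $\eta_n$ into blocks of $K$ consecutive times. By Lemma 2, the mean numbers of descendants of the separate blocks add up to $(n/K)(AV_K+o(1))$.

By (A1), two seeds born $i\ge1$ steps apart have on average at most $C\sum_r(r+i)^{-d/2}\le Ci^{-3/2}$ common descendants at time $n$. The total overlap between different blocks is therefore at most

$$CH^2n\sum_{i\ge1}\min(1,i/K)\,i^{-3/2}\le CH^2nK^{-1/2}.$$

Apply the Bonferroni inequalities, and let $n\to\infty$ and then $K\to\infty$. This gives $E|\eta_n|/n\to A\theta/a=\sigma^2\theta$, which proves Eq. (2) and completes (iv).

Lemma 3, Eq. (B2) and this identification also hold for $h=\mathbf 1_{\{0\}}$, provided the seed at the horizon is omitted from $u_n$. Under time reversal, $u_{n+1}(0)$ is then the persistence probability in (v). Its regular variation follows from (B3) below.

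**The scaling function.** Choose $K$ large in Lemma 3 and sum over blocks, treating an incomplete block by monotonicity. For every $\varepsilon>0$, all sufficiently large $n\le n'$ and all sufficiently small $k$,

$$\Big|\log\frac{u_n}{u_{n'}}-\theta\int_n^{n'}\psi\Big|\le\varepsilon\Big(1+\int_n^{n'}\psi\Big).\tag{B3}$$

In particular, $u_n(0)$ is regularly varying with index $-\theta$.

For $k=\kappa/N$ and $0<\delta<t$, (B3) gives $u_{\lfloor tN\rfloor}/u_{\lfloor\delta N\rfloor}\to(\sinh\kappa\delta/\sinh\kappa t)^\theta$. The Harris and Jensen inequalities give $e^{-Ck^2n^2}\le u_n(k)/u_n(0)\le1$. Use this at $n=\lfloor\delta N\rfloor$ and let $\delta\to0$ to obtain

$$\frac{u_{\lfloor tN\rfloor}(\kappa/N)}{u_N(0)}\to\Big(\frac\kappa{\sinh\kappa t}\Big)^\theta.\tag{B4}$$

At $t=1$ the right side is the familiar transform of the area under a squared Bessel bridge [19].

**Proof of (i).** Let $\theta<1$. We sum (B4) against $e^{-sn/N}$. Small values of $n/N$ are controlled by $u_n(k)\le u_n(0)$ and Karamata's theorem. Large values are controlled by the exponential decay in (B3). Thus

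$$\frac{\sum_{n\ge0}e^{-sn/N}u_n(\kappa/N)}{Nu_N(0)}\to\int_0^\infty e^{-st}\Big(\frac\kappa{\sinh\kappa t}\Big)^\theta dt=\frac{\Gamma(1-\theta)}{\Phi(s,\kappa)}.$$

The substitution $z=e^{-2\kappa t}$ turns the integral into a beta function.

Visits to $\emptyset$ are renewals. With probability $p_*=P(\eta_1\ne\emptyset)$, a renewal cycle has length $T+1$ and size $S$. Otherwise it has length 1 and size 0. The reciprocal of $\sum_ne^{-sn/N}u_n(\kappa/N)$ is therefore $p_*$ times the left side of Eq. (3), plus $O(1/N)$. Since $\theta>0$, the last term is negligible. This proves Eq. (3) with

$$\ell(N)=\big[p_*\Gamma(1-\theta)N^\theta u_N(0)\big]^{-1}.$$

**Proof of (ii).** Let $\theta>1$. Then $\sum_nu_n(0)<\infty$, so the renewal process terminates and $P(T=\infty)>0$.

By (B4), the law of $S_n/\sigma^2n^2$ given $\eta_n=\emptyset$ converges to that of a variable $Y$ with $Ee^{-\kappa^2Y}=(\kappa/\sinh\kappa)^\theta$. Its moments are bounded uniformly in $n$. Indeed, the Harris inequality removes the conditioning. Exploring the seeds one at a time then dominates $S_n$ by a sum of independent single-seed sizes, and (A2) gives $ES_n^j\le C_jn^{2j}$.

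Potter's bounds [14] and dominated convergence now give

$$\sum_{n>t}u_n(0)\sim\frac{t\,u_{\lfloor t\rfloor}(0)}{\theta-1},\qquad
\sum_nP(S_n>\sigma^2t^2,\ \eta_n=\emptyset)\sim\frac{t\,u_{\lfloor t\rfloor}(0)}{\theta-1}\,EY^{(\theta-1)/2}.$$

Up to normalization, these are the tails of geometric sums of the lengths, and of the sizes, of finite cycles. If a geometric sum has a regularly varying tail, its summands have an asymptotically proportional tail [20]. Hence $P(t<T<\infty)$ and $P(\sigma^2t^2<S<\infty)$ are regularly varying in $t$ with index $1-\theta$. ∎

## Appendix C: The driven voter model

The undriven model has $a=1/p_d$ and $\sigma^2=p_d$ [11]. Its diffusion limit is due to Cox, Durrett and Perkins [21], and Mobilia [22] computed the mean response to one biased site. We use Lyapunov functions in the spirit of Ref. [5], together with the method of perturbed test functions [23].

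Let $\mathcal L$ be the generator of $\eta_t$. Let $\Delta$ be the generator of $X$, and let $G(x)\le C(1+|x|)^{2-d}$ be its Green function. Write $m=|\eta|\ge1$ and $\delta=1-2/d>0$. The total flip rate is at most $2m+H$, so the process does not explode. For every configuration and every site $z$,

$$\sum_{x\in\eta}G(x-z)\le Cm^{1-\delta}.\tag{C1}$$

**Two polynomials.** The function $w_1$ in Eq. (5) is the survival probability of a walk killed at rate $h$. It satisfies $(\Delta-h)w_1=0$, $w_1\ge e^{-G(0)H}$ and $0<1-w_1\le G*h$.

Put $M=\sum_{x\in\eta}w_1(x)$. Then $M\asymp m$, and $0\le m-M\le Cm^{1-\delta}$ by (C1). Since $\mathcal L\eta(x)=\Delta\eta(x)+h(x)(1-\eta(x))$, summation by parts gives the exact identity

$$\mathcal LM=\sum_xh(x)w_1(x).$$

Thus $EM_t$ grows linearly in $t$, and by Jensen's inequality $E|\eta_t|$ has the same asymptotic slope. So $v=\sum_xh(x)w_1(x)\in(0,H)$. This proves Eq. (5) and $0<\theta<\theta_0$.

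Let $w_2(x,y)$ be the probability that two independent walks from $x$ and $y$ never meet and are never killed. It vanishes on the diagonal. Off the diagonal it is annihilated by $\mathcal K=\Delta_x+\Delta_y-h(x)-h(y)$. For $x\ne y$,

$$\mathcal L[\eta(x)\eta(y)]=\mathcal K[\eta(x)\eta(y)]+h(x)\eta(y)+h(y)\eta(x).$$

Define $Q$ by $M^2-Q=\sum_{x,y\in\eta}w_2(x,y)$. Summing by parts again,

$$\mathcal L(M^2-Q)=\sum_{x\in\eta}\Big[\frac1d\sum_{|e|=1}w_2(x+e,x)+2\sum_zh(z)w_2(z,x)\Big].$$

Without killing, two walks from neighbouring sites never meet with probability $p_d$. Moreover,

$$0\le w_1(x)w_1(y)-w_2(x,y)\le G(x-y)/G(0).$$

The bracket therefore equals $2p_d+2v+O((G*h)(x))$. By (C1),

$$\mathcal L(M^2-Q)=2(\sigma^2+v)M+O(m^{1-\delta}),\qquad0\le Q\le Cm^{2-\delta}.\tag{C2}$$

A single flip changes $M$ by at most 1 and $Q$ by $O(m^{1-\delta})$.

Let $\mathcal A=\sigma^2x\,\partial_x^2+v\,\partial_x$, the generator of Eq. (1) with field $v$. For a function $f$ on $(0,\infty)$, define

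$$\hat f(\eta)=f(M)-\tfrac12f''(M)\,Q,\qquad\hat f(\emptyset)=0.$$

**Lemma 4.** *Suppose $|f^{(j)}(x)|\le C_0x^{p-j}$ for $0\le j\le4$ and all $x>0$. Then, uniformly over nonempty $\eta$,*

$$\mathcal L\hat f(\eta)=\mathcal Af(M)+O(C_0m^{p-1-\delta}).$$

*Proof.* If $M<2$, every term is $O(C_0)$, so assume $M\ge2$. By (C2), the sum over flips of the rate times the squared change of $M$ equals

$$\mathcal LM^2-2vM=2\sigma^2M+\mathcal LQ+O(m^{1-\delta}).$$

Taylor's formula then gives

$$\mathcal Lf(M)=\mathcal Af(M)+\tfrac12f''(M)\,\mathcal LQ+O(C_0m^{p-1-\delta}).$$

Next, $\mathcal L[f''(M)Q]-f''(M)\mathcal LQ$ consists of two terms. The first is $Q\,\mathcal Lf''(M)$, which is $O(m^{2-\delta}\cdot C_0m^{p-3})$ because $\mathcal LM=v$. The second is the sum over flips of the rate times the product of the changes of $f''(M)$ and $Q$, which is $O(m\cdot C_0m^{p-3}\cdot m^{1-\delta})$. Both are of the stated order, and the terms in $\mathcal LQ$ cancel in $\mathcal L\hat f$. ∎

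Put $\nu=1-\theta$, so that $\mathcal Ax^p=\sigma^2p(p-\nu)x^{p-1}$.

**Proof of (ii).** If $\theta>1$, take $f=x^p$ with $\nu<p<0$. For some $m_0$ and all $m\ge m_0$, we have $\hat f\asymp m^p$ and $\mathcal L\hat f\le0$. By optional stopping, a configuration of size $m$ ever shrinks to size $m_0$ with probability at most $C(m/m_0)^p$. This is less than 1 for large $m$. An avalanche reaches such a size with positive probability, so $P(T=\infty)>0$.

**An occupation bound.** From now on $\theta<1$. Let $E_\eta$ denote expectation starting from $\eta$, with $T$ the hitting time of $\emptyset$. Fix $0<\varepsilon<\min(\nu,\delta)$ and take $f=x^{\nu-\varepsilon}$. Then $\hat f\ge0$, and Lemma 4 gives, for some $m_0$,

$$\mathcal L\hat f\le-c\,m^{-\theta-\varepsilon}+C\,\mathbf 1\{m<m_0\}.$$

From any state with $m<m_0$, the process empties within unit time with probability bounded below. The expected time spent in such states before $T$ is therefore bounded. Dynkin's formula yields

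$$E_\eta\int_0^T|\eta_t|^{-\theta-\varepsilon}\,dt\le C|\eta|^{\nu-\varepsilon}.\tag{C3}$$

**Proof of (i) and (iii).** Let $F$ be the decaying solution of

$$yF''+\theta F'=(s+\kappa^2y)F,\qquad F(0)=1.$$

It is proportional to $e^{-\kappa y}U(\frac\theta2+\frac s{2\kappa},\theta,2\kappa y)$, where $U$ is Tricomi's function. The connection formula for $U$ gives

$$F(y)=F_1(y)-\frac{\Gamma(\theta)}{\Gamma(2-\theta)}\,\Phi(s,\kappa)\,y^\nu F_2(y),$$

with $F_1,F_2$ entire and equal to 1 at zero. At infinity, $F$ and its derivatives decay exponentially.

Define

$$f_N(x)=N^\nu\Big[1-F\Big(\frac x{\sigma^2N}\Big)\Big],\qquad r_N(x)=\frac sN+\frac{\kappa^2x}{\sigma^2N^2}.$$

The properties of $F$ have four consequences:

* $\mathcal Af_N=-r_N(N^\nu-f_N)$.
* $f_N$ satisfies the hypothesis of Lemma 4 with $p=\nu$, uniformly in $N$.
* $|r_N(x)f_N''(x)|\le Cx^{\nu-3}$, uniformly in $N$.
* $f_N$ and its derivatives converge locally uniformly on $(0,\infty)$ to those of $c_*\Phi\,\varphi$, where $\varphi(x)=x^\nu$ and $c_*=\sigma^{-2\nu}\Gamma(\theta)/\Gamma(2-\theta)$.

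On nonempty configurations, put

$$e_N=-\big(\mathcal L-r_N(M)\big)(N^\nu-\hat f_N)=\mathcal L\hat f_N-\mathcal Af_N(M)+\tfrac12r_N(M)f_N''(M)\,Q.$$

Lemma 4 and (C2) give $|e_N|\le Cm^{-\theta-\delta}$. Since $\mathcal A\varphi=0$, we also have $e_N\to c_*\Phi\,\mathcal L\hat\varphi$ pointwise.

Let $\Lambda_t=\exp(-\int_0^tr_N(M_{t'})\,dt')$, and note that $\Lambda_T=0$ if $T=\infty$. Dynkin's formula for the bounded function $N^\nu-\hat f_N$ gives

$$N^\nu(1-E_\eta\Lambda_T)=\hat f_N(\eta)+E_\eta\int_0^T\Lambda_t\,e_N(\eta_t)\,dt.$$

By (C3) and dominated convergence,

$$N^\nu(1-E_\eta\Lambda_T)\to c_*\Phi(s,\kappa)\,\mathcal H(\eta),\qquad
\mathcal H(\eta)=\hat\varphi(\eta)+E_\eta\int_0^T\mathcal L\hat\varphi(\eta_t)\,dt.\tag{C4}$$

The function $\mathcal H$ does not depend on $s$ or $\kappa$.

By (C3), $\mathcal H(\eta)=m^\nu+O(m^{\nu-\varepsilon})$, which is positive for large $m$. The strong Markov property and (C4) give

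$$\mathcal H(\eta)\ge P_\eta(\text{reach }\eta'\text{ before }T)\,\mathcal H(\eta').$$

Hence $\mathcal H>0$ on every nonempty configuration.

An avalanche starts from $\{x\}$ with probability $h(x)/H$, and the bounds above are uniform in $x$. Averaging (C4) proves Eq. (3) with $\tilde S=\int_0^TM_t\,dt$ in place of $S$, and with the constant

$$\ell=\frac{c_*}H\sum_xh(x)\,\mathcal H(\{x\}).$$

Finally, $0\le m-M\le Cm^{1-\delta}$ implies $\tilde S\le S\le(1+\varepsilon')\tilde S+C_{\varepsilon'}T$ for every $\varepsilon'>0$. In the exponent of Eq. (3), the last term shifts $s$ by only $O(1/N)$. Monotonicity of the transform and continuity of $\Phi$ give Eq. (3) for $S$. ∎
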